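\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{{\mathrm h}}
\newcommand{\p}{{\mathrm p}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

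\title{The null-controllable states of linear parabolic-transport systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study constant coefficient systems coupling transport and parabolic equations on the one-dimensional torus. The control acts through an arbitrary matrix, on an arbitrary set of positive measure.

We give a necessary and sufficient condition for null-controllability in $L^2$, valid in every time, the critical one included. Above the critical time, we determine the null-controllable states exactly. They are described by Kalman conditions on the Fourier coefficients and by one differential operator, and depend neither on the time nor on the control set. For $d$ equations this operator has order at most $d(d-1)$, and this bound is attained.

At the critical time, with $d$ controls on finitely many intervals, some $L^2$ states cannot be steered to zero. All $H^s$ states can if and only if $s>1/2$ and an algebraic coupling condition holds. Finally, we extend null-controllability to tori of any dimension, under a geometric control condition.
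\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Parabolic-transport systems}
This article is about the system
\begin{equation}\label{Sys}\tag{Sys}
\partial_tf-B\partial_x^2f+A\partial_xf+Kf=Mu1_\omega\quad\text{in }(0,T)\times\T,\qquad f(0,\cdot)=f_0 .
\end{equation}
Here $\T=\R/2\pi\Z$, the set $\omega\subset\T$ is measurable with $|\omega|>0$, and $A,B,K\in\R^{d\times d}$, $M\in\R^{d\times m}$. We split $f=(f_1,f_2)\in\C^{d_1}\times\C^{d_2}$, with $d_1,d_2\geq1$, and write
\[
B=\begin{pmatrix}0&0\\0&D\end{pmatrix},\quad
A=\begin{pmatrix}A'&A_{12}\\A_{21}&A_{22}\end{pmatrix},\quad
K=\begin{pmatrix}K_{11}&K_{12}\\K_{21}&K_{22}\end{pmatrix},\quad
M=\begin{pmatrix}M_1\\M_2\end{pmatrix}.
\]
Our standing hypotheses are those of Beauchard, Koenig and Le Balc'h \cite{BKL}:
\begin{equation}\label{H}\tag{H}
\Re(\Sp(D))\subset(0,\infty),\qquad A'\text{ is diagonalizable and }\Sp(A')\subset\R .
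\end{equation}
They make \eqref{Sys} well posed in $L^2(\T)^d$ \cite[\S2.2]{BKL}. We set $q_T=(0,T)\times\omega$.

\begin{definition}
$\cN(T,\omega)$ is the space of those $f_0\in L^2(\T)^d$ for which some $u\in L^2(q_T)^m$ gives $f(T,\cdot)=0$. The system is null-controllable on $\omega$ in time $T$ if $\cN(T,\omega)=L^2(\T)^d$.
\end{definition}

Let $L(n)=n^2B+inA+K$. For a $k\times k$ matrix $X$, let $[X|Y]=(Y,XY,\dots,X^{k-1}Y)$. For $\mu\in\Sp(A')$, let $\pi_\mu$ be the spectral projection of $A'$ and $d_\mu$ its rank. A \emph{gap} is a maximal open arc that meets $\omega$ in a null set. Let $\ell(\omega)$ be the largest length of a gap ($0$ if there is none), $\mu_*=\min\{|\mu|;\ \mu\in\Sp(A')\}$, and
\[
T^*=\begin{cases}\ell(\omega)/\mu_*&\text{if }\mu_*>0,\\ +\infty&\text{if }\mu_*=0\text{ and }|\omega|<2\pi,\\ 0&\text{if }\mu_*=0\text{ and }|\omega|=2\pi.\end{cases}
\]

For $\omega$ open and $M=I_d$, the main theorem of \cite{BKL} gives null-controllability for $T>T^*$ and excludes it for $T<T^*$. For $\omega$ open, any $M$ and $T>T^*$, Koenig and Lissy \cite{KL} proved that $H^{4d(d-1)}(\T)^d\subset\cN(T,\omega)$ if and only if
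\begin{equation}\label{Kal}
\forall n\in\Z,\quad\rank[L(n)|M]=d .
\end{equation}
We address three problems that these works leave open:
\begin{itemize}
\item an algebraic characterization of null-controllability in $L^2$,
\item the exact space of null-controllable states,
\item the critical time $T=T^*$.
\end{itemize}

\subsection{Statement of the results}
\subsubsection{Any control matrix, any time}

\begin{theorem}\label{th:1}
Let $T>0$ and $K^\sharp=K_{11}+A_{12}D^{-1}A_{21}$. The system \eqref{Sys} is null-controllable on $\omega$ in time $T$ if and only if $T>T^*$, condition \eqref{Kal} holds, and
\begin{equation}\label{Kalh}
\forall\mu\in\Sp(A'),\quad\rank[\pi_\mu K^\sharp\pi_\mu\,|\,\pi_\mu M_1]=d_\mu .
\end{equation}
\end{theorem}

When $M=I_d$ both rank conditions hold, so the criterion is $T>T^*$. The failure at $T=T^*$ comes from a simple wave packet argument. What really happens at that time is the subject of Theorem~\ref{th:3}.

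\subsubsection{The null-controllable states}

\begin{theorem}\label{th:2}
There is a polynomial matrix $\mathcal D$, depending only on $(A,B,K,M)$ and of degree $s_0\leq d(d-1)$, such that the space
\[
\cN_\infty=\big\{f\in L^2(\T)^d;\ \hat f(n)\in\Ima[L(n)|M]\text{ for all }n\in\Z,\text{ and }\mathcal D(\partial_x)f\in L^2\big\}
\]
has the following properties.
\begin{enumerate}
\item[(i)] For every $T>0$, $\cN(T,\omega)\subset\cN_\infty$. The inclusion is strict if $T\leq T^*$ and $\rank[L(n)|M]=d$ for at least one $n$.
\item[(ii)] If $T>T^*$, then $\cN(T,\omega)=\cN_\infty$.
\item[(iii)] If $T>T^*$ and $s\geq0$, then $H^s(\T)^d\subset\cN(T,\omega)$ if and only if \eqref{Kal} holds and $s\geq s_0$.
\item[(iv)] For every $d\geq2$, some system of size $d$ satisfies \eqref{H}, \eqref{Kal} and $s_0=d(d-1)$.
\end{enumerate}
\end{theorem}

Thus, above $T^*$, localizing the control costs no regularity, and the best exponent in the theorem of \cite{KL} is $d(d-1)$. The matrix $\mathcal D$ is constructed explicitly in Section~\ref{sec:space}.

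As an example, take $M_1=0$, $M_2=I_{d_2}$, $K_{11}=0$, $K_{12}=0$ and $\rank[A'|A_{12}]=d_1$. For an interval $\omega$, states in $H^{d_1+1}$ with $\int f_1=0$ are controlled in \cite[\S1.2.3]{BKL}. For every $\omega$ and $T>T^*$, we find that $\cN(T,\omega)=\{f\in H^1(\T)^{d_1}\times L^2(\T)^{d_2};\ \int f_1=0\}$ (Remark~\ref{rk:ex}).

The proof of (ii) does not try to recover the adjoint state from its observed components. Each of these components solves a scalar equation, and we show that this equation is observable from $q_T$.

\subsubsection{The critical time}
Assume that $\mu_*>0$ and that $\omega$ is a finite union of open intervals with $\ell(\omega)>0$. Let $c_1,\dots,c_J$ be the midpoints of the gaps of length $\ell(\omega)$. Let $\cW$ be the space of $f\in L^2(\T)^d$ such that, for every $j$ and every $\mu\in\Sp(A')$ with $|\mu|=\mu_*$,
\[
\exists a\in\C^{d_1},\quad\int_\T\frac{|\pi_\mu f_1(x)-a|^2}{\dist(x,\,c_j-\mu T^*/2)}\,dx<\infty .
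\]
Let $V$ be the space of $w\in\C^d$ such that, for every $k\geq1$, the polynomial $n\mapsto\big((L(n)^*)^2+\mu_*^2n^2\big)^kw$ has degree at most $k$.

\begin{theorem}\label{th:3}
In this setting, and for $M=I_d$, the space $\cN(T^*,\omega)$ is a subspace of $\cW$ of codimension $J\dim V$. Moreover, for $s\geq0$, $H^s(\T)^d\subset\cN(T^*,\omega)$ if and only if $s>1/2$ and $V=\{0\}$.
\end{theorem}

For $d_1=d_2=1$, $V=\{0\}$ means $(A_{12},K_{12})\neq(0,0)$. So the coupling helps: for a single transport equation, some smooth states cannot be steered to zero in time $T^*$.

For $T<T^*$, and for $T=T^*$ outside the setting of Theorem~\ref{th:3}, we do not describe $\cN(T,\omega)$ beyond Theorem~\ref{th:2}(i).

\subsubsection{Higher dimension}
On $\T^\nu$, consider $\partial_tf+L(-i\nabla)f=Mu1_\omega$, where $L(\xi)=\diag(0,D(\xi))+iA(\xi)+K$, with $D$ a quadratic and $A$ a linear matrix-valued form. Assume that $D(\xi)$ and $A'(\xi)$ satisfy \eqref{H} for $\xi\neq0$, and that the distinct eigenvalues $\mu_1(\xi)<\mu_2(\xi)<\cdots$ of $A'(\xi)$ have constant multiplicities. A \emph{ray} is a curve $t\mapsto x+t\nabla\mu_j(\xi)$.

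\begin{theorem}\label{th:4}
Let $\omega\subset\T^\nu$ be open. If every ray meets $\omega$ at some time in $(0,T)$, then $\cN(T-\delta,\T^\nu)\subset\cN(T,\omega)$ for every $M$ and every $\delta\in(0,T)$. In particular, the system is then null-controllable on $\omega$ in time $T$ when $M=I_d$. If some ray avoids $\overline\omega$ during $[0,T]$, it is not null-controllable in time $T$, whatever $M$.
\end{theorem}

\subsection{Organization of the article}
Section~\ref{sec:prel} recalls the spectral analysis, constructs $\mathcal D$, and derives Theorems~\ref{th:1} and~\ref{th:2}(iii) from Theorem~\ref{th:2}(i)--(ii). These two points are proved in Sections~\ref{sec:obs} and~\ref{sec:large}. Theorems~\ref{th:3} and~\ref{th:4} occupy Sections~\ref{sec:crit} and~\ref{sec:dim}. Appendix~\ref{app} proves Theorem~\ref{th:2}(iv).

\subsection{Bibliographical comments}
\subsubsection{Parabolic-hyperbolic systems}
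Splitting the high frequencies into two parts and decoupling them by compactness is the method of Lebeau and Zuazua \cite{LZ}. It was adapted to \eqref{Sys} in \cite{BKL}, from which we take the spectral analysis. Koenig and Lissy \cite{KL} treat general $M$ by fictitious controls, which lose derivatives. They also obtain obstructions in small time, a necessary condition for $L^2$ data that is weaker than \eqref{Kalh}, and refined results for $2\times2$ systems.

Our compactness-uniqueness argument follows Bardos, Lebeau and Rauch \cite{BLR}. Abstract versions for null-controllability are in \cite{KL} and in the work of Olive \cite{O}. They yield spaces of null-controllable states of finite codimension, which $\cN_\infty$ need not be.

\subsubsection{Parabolic systems and transport equations}
Section~\ref{sec:par} uses the method of Lebeau and Robbiano \cite{LR}, in Miller's telescoping form \cite{Mi}. For purely parabolic systems, estimates with polynomial losses in the frequency are due to Lissy and Zuazua \cite{LiZ}. Chen and Le Balc'h \cite{CL} handle measurable sets. They use the scalar differential equation given by the Cayley--Hamilton theorem and a lower bound for a Kalman minor, as we do.

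Transport and wave equations observed from measurable sets are studied by Niu, Wang and Xiang \cite{NWX}, who prove a counterpart of Lemma~\ref{lem:hyp} for waves. For pure transport systems on the line, failure at the critical time is proved by Simpore \cite{S}.

\subsubsection{Linearized compressible Navier--Stokes equations}
In dimension one, linearizing around a constant state with velocity $\bar v\neq0$ gives \eqref{Sys} with $d_1=d_2=1$, $A'=\bar v$, $A_{12}\neq0$ and $K=0$. With a control on the velocity, states in $H^1\times L^2$ whose density has zero mean are controlled in time $T>2\pi/|\bar v|$ in \cite{CMRR}. By Theorem~\ref{th:2}, this is the exact space for every $\omega$ and $T>\ell(\omega)/|\bar v|$. With two controls on an interval, Theorem~\ref{th:3} reaches $T=\ell(\omega)/|\bar v|$ for $H^s$ data, $s>1/2$. Theorem~\ref{th:4} applies on $\T^\nu$, with rays $x+t\bar v$. A Carleman approach to a related multi-dimensional system is in \cite{CRZ}.

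\section{Preliminary results}\label{sec:prel}
\subsection{Perturbation theory}
A \emph{symbol} is a convergent power series in $1/n$, considered for $|n|>n_0$. The integer $n_0$ will be increased finitely many times. We use the following facts from \cite[\S2.1]{BKL}. For $|n|>n_0$, the identity is a sum of mutually annihilating spectral projections $P^\p(n)$ and $P_\mu(n)$, $\mu\in\Sp(A')$, of $L(n)$. These projections, and
\[
Q_\mu(n)=(L(n)-i\mu n)P_\mu(n),
\]
are symbols, with $P^\p(\infty)=\diag(0,I_{d_2})$ and $P_\mu(\infty)=\diag(\pi_\mu,0)$. In particular the eigenvalues of $n^{-2}L(n)$ on $\Ima P^\p(n)$ converge to those of $D$.

\begin{lemma}\label{lem:Q}
$Q_\mu(\infty)=\diag(\pi_\mu K^\sharp\pi_\mu,0)$.
\end{lemma}
\begin{proof}
Let $v\in\Ima\pi_\mu$ and $X=P_\mu(n)(v,0)=(v,0)+O(1/n)$. The second block row of $(L-i\mu n)X=Q_\mu X$ gives $X_2=-in^{-1}D^{-1}A_{21}v+O(n^{-2})$. Applying $\pi_\mu$ to the first block row removes the term $in(A'-\mu)X_1$, and leaves $\pi_\mu K^\sharp v$ in the limit. We conclude with $Q_\mu=P_\mu Q_\mu P_\mu$.
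\end{proof}

By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
e^{tQ_\mu(n)}=\sum_{j<d}\gamma_j(t,n)Q_\mu(n)^j,
\end{equation}
where the $\gamma_j(\cdot,n)$ are the fundamental solutions of the differential equation with characteristic polynomial $\det(\lambda-Q_\mu(n))$. They converge locally uniformly as $|n|\to\infty$.

\subsection{The space $\cN_\infty$}\label{sec:space}
Let $\cK_\mu(n)=[Q_\mu(n)|P_\mu(n)M]$. Since $P_\mu(n)$ is a polynomial in $L(n)$,
\begin{equation}\label{ranges}
\Ima\cK_\mu(n)=P_\mu(n)\Ima[L(n)|M]\subset\Ima[L(n)|M].
\end{equation}
We define $\cN_\infty$ as the space of $f\in L^2(\T)^d$ such that
\begin{enumerate}
\item[(N1)] $\hat f(n)\in\Ima[L(n)|M]$ for every $n\in\Z$;
\item[(N2)] for every $\mu$, there is $(v_n)\in\ell^2$ with $P_\mu(n)\hat f(n)=\cK_\mu(n)v_n$ for $|n|>n_0$.
\end{enumerate}
By \eqref{ranges}, it does not depend on $n_0$. Proposition~\ref{prop:D} shows that it has the form stated in Theorem~\ref{th:2}.

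\begin{lemma}\label{lem:cramer}
For $|n|>n_0$, every $w\in\Ima[L(n)|M]$ equals $[n^{-2}L(n)|M]v$ for some $v$ with $|v|\leq C|n|^{d(d-1)}|w|$.
\end{lemma}
\begin{proof}
The matrix $F=n^{-2}L(n)$ is a polynomial of degree at most $2$ in $z=1/n$. Let $r$ be the rank of $[F|M]$ over the field $\C(z)$. Scan its columns $F^kMe_j$ from left to right, keeping those that are independent of the earlier ones. If $F^kMe_j$ is discarded, so is $F^{k+1}Me_j$. The columns kept are thus $F^kMe_j$, $k<k_j$, with $\sum k_j=r$. One of their $r\times r$ minors is a nonzero polynomial, of degree at most $\sum k_j(k_j-1)\leq d(d-1)$. Its modulus is at least $c|z|^{d(d-1)}$ near $0$, and Cramer's rule concludes.
\end{proof}

\begin{prop}\label{prop:D}
There is a polynomial matrix $\mathcal D$ of degree $s_0\leq d(d-1)$ such that, under (N1), condition (N2) is equivalent to $\mathcal D(\partial_x)f\in L^2$. If \eqref{Kal} holds, then $s_0=0$ is equivalent to \eqref{Kalh}.
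\end{prop}
\begin{proof}
Put $\cK_\mu$ in Smith normal form over the principal ring of symbols:
\[
\cK_\mu=U\begin{pmatrix}\diag(n^{-s_1},\dots,n^{-s_r})&0\\0&0\end{pmatrix}U',
\]
with $U,U'$ invertible symbols and integers $s_k\geq0$. Let $\rho_k$ be the $k$-th row of $U^{-1}P_\mu$. Under (N1), $P_\mu\hat f(n)\in\Ima\cK_\mu(n)$. So (N2) means that $n^{s_k}\rho_k(n)\hat f(n)$ is in $\ell^2$ for all $k\leq r$ and all $\mu$. As $f\in L^2$, we may replace $n^{s_k}\rho_k(n)$ by its polynomial part. These polynomial parts are, by definition, the rows of $\mathcal D(in)$.

For $k\leq r$, the vector $w=Ue_k$ lies in $\Ima\cK_\mu(n)\subset\Ima P_\mu(n)$, so $\rho_kw=1$ and $\rho_k(\infty)\neq0$. The corresponding row of $\mathcal D$ therefore has degree exactly $s_k$, and $s_0$ is the largest of all the $s_k$ (we take $\mathcal D=0$ and $s_0=0$ if there is no row).

Apply Lemma~\ref{lem:cramer} to $w$, multiply by $P_\mu$, and use $LP_\mu=i\mu nP_\mu+Q_\mu$. This gives $w=\cK_\mu v'$ with $|v'|\leq C|n|^{d(d-1)}$. The normal form forces $|v'|\geq c|n|^{s_k}$. Hence $s_0\leq d(d-1)$.

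Under \eqref{Kal}, $r=d_\mu$ by \eqref{ranges}. So $s_0=0$ if and only if $\rank\cK_\mu(\infty)=d_\mu$ for every $\mu$. By Lemma~\ref{lem:Q}, this is \eqref{Kalh}.
\end{proof}

Consequently, $H^s(\T)^d\subset\cN_\infty$ if and only if \eqref{Kal} holds and $s\geq s_0$. Theorem~\ref{th:2}(iii) and, with $s=0$, Theorem~\ref{th:1} thus follow from Theorem~\ref{th:2}(i)--(ii).

\begin{remark}\label{rk:ex}
Consider the example that follows Theorem~\ref{th:2}. The second block column of $P_\mu(L-i\mu n)=O(1)$ shows that $nP_\mu(n)M\to\binom{-i\pi_\mu A_{12}D^{-1}}{0}$. This limit has rank $d_\mu$, by the Hautus test for $(A',A_{12})$. So (N2) reads $(nP_\mu(n)\hat f(n))\in\ell^2$ for all $\mu$, that is, $f_1\in H^1$. The same test gives $\rank[L(n)|M]=d$ for $n\neq0$. Finally $\Ima[K|M]=\{0\}\times\C^{d_2}$, so (N1) reads $\int f_1=0$.
\end{remark}

\subsection{Adjoint system and observability}
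A \emph{finite adjoint solution} is a finite sum $g(t,x)=\sum_ne^{-tL(n)^*}\hat g_0(n)e^{inx}$. For such $g$ and a solution $f$ of \eqref{Sys},
\[
\langle f(T),g(0)\rangle=\langle f_0,g(T)\rangle+\iint_{q_T}\langle u(t,x),M^*g(T-t,x)\rangle\,dx\,dt .
\]
By the Riesz theorem, $f_0\in\cN(T,\omega)$ if and only if there is $C$ such that
\begin{equation}\label{dual}
|\langle f_0,g(T)\rangle|\leq C\|M^*g\|_{L^2(q_T)}\quad\text{for every finite adjoint solution }g.
\end{equation}
The geometry enters through the time that a characteristic spends in $\omega$:
\[
\tau_\mu(x)=\big|\{t\in(0,T);\ x+\mu t\in\omega\}\big| .
\]
For $\mu\neq0$, $\tau_\mu$ is continuous, and it has a zero if and only if $|\mu|T\leq\ell(\omega)$. Also $\tau_0=T1_\omega$. Therefore
\begin{equation}\label{geom}
T>T^*\iff\operatorname{ess\,inf}\tau_\mu>0\ \text{ for every }\mu\in\Sp(A').
\end{equation}

\section{Obstructions to null-controllability}\label{sec:obs}
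Here we prove Theorem~\ref{th:2}(i).

\step{Step 1: The inclusion.}
If $u$, extended by zero outside $\omega$, steers $f_0$ to zero, then
\[
\hat f_0(n)=-\int_0^Te^{tL(n)}M\hat u(t,n)\,dt .
\]
This gives (N1). Applying $P_\mu(n)$ and \eqref{CH} gives (N2), with $|v_n|\leq C\|\hat u(\cdot,n)\|_{L^2(0,T)}$.

\step{Step 2: An observability inequality.}
Let $T\leq T^*$ and assume that $\rank[L(n)|M]=d$ for one $n$, hence for all large $|n|$. By \eqref{geom}, choose $\mu$ with $\operatorname{ess\,inf}\tau_\mu=0$. Suppose that $\cN(T,\omega)=\cN_\infty$. For every $(v_n)\in\ell^2$, the function $\sum_{|n|>n_0}\cK_\mu(n)v_ne^{inx}$ belongs to $\cN_\infty$. By \eqref{dual} and the Banach--Steinhaus theorem, finite adjoint solutions satisfy
\begin{equation}\label{obsK}
\sum_{|n|>n_0}|\cK_\mu(n)^*\hat g(T,n)|^2\leq C\|M^*g\|_{L^2(q_T)}^2 .
\end{equation}

\step{Step 3: Wave packets.}
By \eqref{ranges}, the symbol $\cK_\mu$ is not zero. So there are $k\geq0$ and $w\in\C^d$ such that $n^k\cK_\mu(n)^*w$ has a nonzero limit. By \eqref{CH}, $n^kM^*e^{-tQ_\mu(n)^*}P_\mu(n)^*w$ converges uniformly on $[0,T]$ to some $\varphi(t)$. Given a scalar trigonometric polynomial $\psi$, define $g_N$ by $\hat g_N(0,n)=\hat\psi(n-N)n^kP_\mu(n)^*w$. As $N\to\infty$, uniformly on $[0,T]\times\T$,
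\[
M^*g_N(t,x)=e^{iN(x+\mu t)}\psi(x+\mu t)\varphi(t)+o(1).
\]
The Cayley--Hamilton theorem also gives $|\cK_\mu^*X|\leq C|\cK_\mu^*e^{-TQ_\mu^*}X|$ for $X\in\C^d$, uniformly in $n$. Letting $N\to\infty$ in \eqref{obsK}, we get
\[
\int_\T|\psi|^2\leq C\int_\T\tau_\mu(x-\mu T)|\psi(x)|^2\,dx,
\]
with $C$ independent of $\psi$. By density this holds for all $\psi\in L^2(\T)$, which contradicts the choice of $\mu$.\qed

\section{Large time null-controllability}\label{sec:large}
This section establishes Theorem~\ref{th:2}(ii).

\subsection{A scalar equation and its decomposition}
Let $\chi_n(\lambda)=\det(\lambda+L(n)^*)$. For $|n|>n_0$, it splits into pairwise coprime factors:
\[
\chi_n(\lambda)=\chi_n^\p(\lambda)\prod_\mu\chi_n^\mu(\lambda-i\mu n).
\]
Here $\chi^\p_n$ is the characteristic polynomial of $-L(n)^*$ on $\Ima P^\p(n)^*$, and $\chi_n^\mu$ is that of $-Q_\mu(n)^*$ on $\Ima P_\mu(n)^*$. As $|n|\to\infty$, $\chi_n^\mu$ converges, and $n^{-2d_2}\chi_n^\p(n^2\lambda)\to\det(\lambda+D^*)$.

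Let $\cY$ be the Hilbert space of scalar functions
\[
y^\h=\sum_{|n|\leq n_0}y_n(t)e^{inx}+\sum_\mu\sum_{|n|>n_0}y_{\mu,n}(t)e^{in(x+\mu t)},\qquad\chi_n(\partial_t)y_n=0,\quad\chi_n^\mu(\partial_t)y_{\mu,n}=0,
\]
normed by the $\ell^2$ norm of the Cauchy data at $t=0$ of all these differential equations. Their coefficients are bounded. So $\|y^\h(t)\|_{L^2(\T)}\leq C\|y^\h\|_\cY$ for bounded $t$, and time translations form a strongly continuous group on $\cY$.

A \emph{parabolic function} is a function
\[
y^\p=\sum_{|n|>n_0}y^\p_n(t)e^{inx},\qquad\chi_n^\p(\partial_t)y^\p_n=0,
\]
such that $Z(t)=(Z_n(t))_n\in\ell^2$ for all $t>0$, where $Z_n=(n^{-2j}\partial_t^jy^\p_n)_{0\leq j<d_2}$. We have $Z_n'=n^2C_nZ_n$, and the companion matrices $C_n$ converge to a matrix with spectrum in $\{\Re\lambda<0\}$. So, for $n_0$ large,
\begin{equation}\label{diss}
|Z_n(t+s)|\leq Ce^{-cn^2s}|Z_n(t)|,\qquad s\geq0 .
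\end{equation}

A \emph{scalar solution} is a sum $y=y^\h+y^\p$. The decomposition is unique, because the factors of $\chi_n$ are coprime. If $g$ is a finite adjoint solution, each component of $M^*g$ is a scalar solution, with
\begin{equation}\label{modes}
y_{\mu,n}(t)=M^*e^{-tQ_\mu(n)^*}P_\mu(n)^*\hat g_0(n),\qquad y_n^\p(t)=M^*P^\p(n)^*\hat g(t,n).
\end{equation}
The key estimate does not involve $M$.

\begin{prop}\label{prop:core}
Let $T>T^*$ and $\delta\in(0,T)$. There is $C$ such that every scalar solution satisfies
\[
\|y^\h\|_\cY+\|Z(\delta)\|_{\ell^2}\leq C\|y\|_{L^2(q_T)} .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:2}(ii), given Proposition~\ref{prop:core}]
Let $f_0\in\cN_\infty$, let $g$ be a finite adjoint solution and $y=M^*g$. We split $\langle f_0,g(T)\rangle$ into three parts.

For $|n|\leq n_0$, (N1) gives $\hat f_0(n)=\sum_{j<d}L(n)^jMv_{n,j}$. Then
\[
\langle\hat f_0(n),\hat g(T,n)\rangle=\sum_{j<d}\langle v_{n,j},(-\partial_t)^jy_n(T)\rangle,
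\]
which is at most $C\|y^\h\|_\cY$ in modulus.

For $|n|>n_0$, with $v_n=(v_{n,j})_j$ now given by (N2), formula \eqref{modes} yields
\[
\langle P_\mu(n)\hat f_0(n),\hat g(T,n)\rangle=\sum_{j<d}\langle v_{n,j},e^{i\mu nT}(-\partial_t)^jy_{\mu,n}(T)\rangle .
\]
By the Cauchy--Schwarz inequality, the sum over $n$ is at most $C\|y^\h\|_\cY$.

Finally, (N1), Lemma~\ref{lem:cramer} and \eqref{diss} give
\begin{align*}
|\langle P^\p(n)\hat f_0(n),\hat g(T,n)\rangle|
&\leq C|n|^{d(d-1)}|\hat f_0(n)|\sum_{j<d}|n^{-2j}\partial_t^jy_n^\p(T)|\\
&\leq C|\hat f_0(n)|\,|Z_n(T/2)| .
\end{align*}
Proposition~\ref{prop:core} now gives \eqref{dual}.
\end{proof}

\subsection{The hyperbolic high frequencies}

\begin{lemma}\label{lem:hyp}
Let $b-a>T^*$. A sequence that tends to $0$ weakly in $\cY$ and strongly in $L^2((a,b)\times\omega)$ tends to $0$ strongly in $\cY$.
\end{lemma}
\begin{proof}
\step{Step 1: Freezing the coefficients.}
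Write $y_{\mu,n}(t)=\varphi_{\mu,n}(t)Y_{\mu,n}$, where $Y_{\mu,n}\in\C^{d_\mu}$ is the Cauchy datum and $\varphi_{\mu,n}$ is the row of fundamental solutions. As $|n|\to\infty$, $\varphi_{\mu,n}$ converges uniformly on $[a,b]$ to a row $\varphi_\mu$ of linearly independent analytic functions. Set $Y_\mu(x)=\sum_nY_{\mu,n}e^{inx}$. Up to a compact operator from $\cY$ to $L^2((a,b)\times\T)$,
\[
y^\h(t,x)=\sum_\mu\varphi_\mu(t)Y_\mu(x+\mu t).
\]

\step{Step 2: Different speeds.}
Let $\mu\neq\mu'$ and $w\in L^\infty((a,b)\times\T)$. Consider the sesquilinear form $\iint w(t,x)Y(x+\mu t)\overline{Y'(x+\mu't)}\,dx\,dt$ on $L^2(\T)$. Its matrix entry of index $(n,n-j)$ in the Fourier basis is
\[
\int_a^bw_j(t)e^{ij\mu't}e^{i(\mu-\mu')nt}\,dt,\qquad w_j(t)=\int_\T w(t,x)e^{ijx}\,dx .
\]
By Bessel's inequality in $n$, then Parseval's identity in $j$, this matrix is Hilbert--Schmidt. Along a weakly null sequence, the cross terms thus tend to $0$, and
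\[
\|y^\h\|_{L^2((a,b)\times\omega)}^2=\sum_\mu\int_\T\int_{E_\mu(x)}|\varphi_\mu(t)Y_\mu(x)|^2\,dt\,dx+o(1),
\]
where $E_\mu(x)=\{t\in(a,b);\ x-\mu t\in\omega\}$.

\step{Step 3: Conclusion.}
By \eqref{geom}, $|E_\mu(x)|\geq\kappa>0$ for almost every $x$. There is $c>0$ such that $\int_E|\varphi_\mu Y|^2\geq c|Y|^2$ whenever $E\subset(a,b)$, $|E|\geq\kappa$ and $Y\in\C^{d_\mu}$. Otherwise, by compactness, there would be a unit vector $Y$ and sets $E_k$ with $|E_k|\geq\kappa$ and $\int_{E_k}|\varphi_\mu Y|^2\to0$. This is impossible, since $\varphi_\mu Y$ has finitely many zeros in $[a,b]$. Hence each $Y_\mu$ tends to $0$ in $L^2$. The low frequencies lie in a finite-dimensional space, so they tend to $0$ too.
\end{proof}

\subsection{The parabolic high frequencies}\label{sec:par}
We use the following consequence of Nazarov's version of Tur\'an's lemma \cite{N}. If $|\omega|>0$, there is $C$ such that, for all $N\geq1$ and all $(a_n)$,
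\begin{equation}\label{spec}
\sum_{|n|\leq N}|a_n|^2\leq e^{CN}\int_\omega\Big|\sum_{|n|\leq N}a_ne^{inx}\Big|^2dx .
\end{equation}

\begin{lemma}\label{lem:par}
Let $0\leq a<b$. There is $C$ such that every parabolic function satisfies $\|Z(b)\|_{\ell^2}\leq C\|y^\p\|_{L^2((a,b)\times\omega)}$.
\end{lemma}
\begin{proof}
After shrinking the interval and translating time, we may assume that $a=0$ and that $Z$ is bounded on $[0,b]$.

\step{Step 1: Frequencies up to $N$.}
Let $N\geq1$ and $t\geq N^{-2}$. For $n_0<|n|\leq N$, the function $s\mapsto y_n^\p(t+s/N^2)$ solves a monic differential equation of order $d_2$ whose coefficients stay in a fixed compact set. By compactness, its Cauchy datum at $s=0$ is bounded by a fixed multiple of its $L^2(-1,0)$ norm. Combine this with \eqref{spec}, absorbing the powers of $N$ in the exponential:
\[
\sum_{n_0<|n|\leq N}|Z_n(t)|^2\leq e^{CN}\int_{t-N^{-2}}^t\int_\omega\Big|\sum_{n_0<|n|\leq N}y_n^\p(s)e^{inx}\Big|^2dx\,ds .
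\]

\step{Step 2: Iteration.}
Let $t_j=2^{-j}b$ and $N_j=\Lambda/t_j$, with $\Lambda\geq\max(b,2\sqrt b)$. Then $N_j\geq1$ and $N_j^{-2}\leq t_j/4$. We apply Step 1 with $(t_j,N_j)$. On $[3t_j/4,t_j]$, we bound the frequencies above $N_j$ by \eqref{diss}, starting from time $t_{j+1}$. With $C_1$ independent of $j$ and $\Lambda$, this gives
\[
\|Z(t_j)\|\leq e^{C_1N_j}\big(\|y^\p\|_{L^2(q_b)}+e^{-c\Lambda N_j/4}\|Z(t_{j+1})\|\big).
\]
Take $c\Lambda\geq12C_1$. Since $N_{j+1}=2N_j$,
\[
e^{-2C_1N_j}\|Z(t_j)\|-e^{-2C_1N_{j+1}}\|Z(t_{j+1})\|\leq e^{-C_1N_j}\|y^\p\|_{L^2(q_b)} .
\]
Summing over $j\geq0$ proves the lemma.
\end{proof}

\subsection{Compactness and uniqueness}\label{sec:cu}
We now prove Proposition~\ref{prop:core}. Let $\cI_b$ be the space of scalar solutions that vanish on $q_b$.

\step{Step 1: Let $b>T^*$, $\|y_k^\h\|_\cY\leq1$ and $\|y_k\|_{L^2(q_b)}\to0$. We show that a subsequence of $(y_k^\h)$ converges in $\cY$ to $y^\h$, for some $y\in\cI_b$.}
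The sequence $y_k^\p=y_k-y_k^\h$ is bounded in $L^2(q_b)$. By Lemma~\ref{lem:par}, the associated sequence $Z^{(k)}(t)$ is bounded in $\ell^2$ for each $t>0$. By \eqref{diss}, it is then relatively compact for each $t>0$. After a diagonal extraction, $y_k^\p$ converges to a parabolic function $y^\p$ in $L^2((a,b)\times\T)$ for every $a>0$, and $y_k^\h\rightharpoonup y^\h$ in $\cY$. The sum $y=y^\h+y^\p$ vanishes on $q_b$. Choose $a>0$ with $b-a>T^*$. On $(a,b)\times\omega$,
\[
y_k^\h-y^\h=y_k-(y_k^\p-y^\p)\longrightarrow0\quad\text{in }L^2 .
\]
Lemma~\ref{lem:hyp} gives strong convergence in $\cY$.

\step{Step 2: We show that $\cI_T=\{0\}$.}
By Lemma~\ref{lem:par}, $y\mapsto\|y^\h\|_\cY$ is a norm on $\cI_b$. For $b>T^*$, its unit ball is compact by Step 1, so $\dim\cI_b<\infty$. As $\cI_b$ decreases with $b$, there are $T^*<b<b+\varepsilon\leq T$ with $\cI_b=\cI_{b+\varepsilon}$. For $0\leq s\leq\varepsilon$, the translation $y\mapsto y(\cdot+s,\cdot)$ maps $\cI_{b+\varepsilon}$ into $\cI_b$. These translations therefore generate a continuous semigroup on $\cI_b$.

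If $\cI_b\neq\{0\}$, this semigroup has an eigenvector $y=e^{\lambda t}\psi(x)\neq0$. We have $\psi=0$ on $\omega$, and $\chi_n(\lambda)\hat\psi(n)=0$ for all $n$. If $\mu_*=0$, then $|\omega|=2\pi$ and $\psi=0$. If $\mu_*>0$, all the roots of $\chi_n$ tend to infinity with $|n|$. Then $\psi$ is a trigonometric polynomial, and again $\psi=0$. Hence $\cI_T\subset\cI_b=\{0\}$.

\step{Step 3: Conclusion.}
By Steps 1 and 2, no sequence satisfies $\|y_k^\h\|_\cY=1$ and $\|y_k\|_{L^2(q_T)}\to0$. So $\|y^\h\|_\cY\leq C\|y\|_{L^2(q_T)}$. Lemma~\ref{lem:par} on $(0,\delta)$, applied to $y^\p=y-y^\h$, then bounds $Z(\delta)$.\qed

\section{The critical time}\label{sec:crit}
We turn to Theorem~\ref{th:3}, so $M=I_d$ and $T=T^*$. We replace $\omega$ by the interior of its closure, which adds finitely many points. We write adjoint solutions as $g=g^\h+g^\p$, where $\hat g^\p(t,n)=P^\p(n)^*\hat g(t,n)$ for $|n|>n_0$ and $\hat g^\p(t,n)=0$ otherwise.

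The argument of Section~\ref{sec:cu} discarded a time interval $(0,a)$, near which $g^\p$ is not compact. No time can be discarded now, and the next lemma replaces that step.

\subsection{The parabolic part up to time zero}
\begin{lemma}\label{lem:corner}
If $n_0$ is large enough, finite adjoint solutions satisfy $\|g^\p\|_{L^2(q_T)}\leq C\|g_2^\p\|_{L^2(q_T)}$.
\end{lemma}
\begin{proof}
Assume $g=g^\p$, and set $z=1/n$. As noted in \cite[\S4.4.2]{BKL}, $\Ima P^\p(n)^*$ is a graph $\{(G(z)\varphi,\varphi)\}$, with $G$ holomorphic and $G(0)=0$. So $\hat g_1=G(z)\hat g_2$, and the second block row of the adjoint system reads
\[
z^2U(z)\partial_t\hat g_2=\hat g_2,
\]
with $U$ holomorphic and $U(0)=-(D^*)^{-1}$. Fix a disk $|z|\leq\rho$ near which $G$, $U$ and $U^{-1}$ are holomorphic.

\step{Step 1: A division formula.}
Let $\Gamma_0$ be a holomorphic matrix on this disk, with $d_2$ columns and $\Gamma_0(0)=0$. Define constant matrices $\alpha_k,\beta_k$ and holomorphic matrices $\Gamma_k$ by
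\[
\Gamma_{k-1}(z)\,(z^2U(z))^{-1}=\beta_k/z+\alpha_k+\Gamma_k(z),\qquad\Gamma_k(0)=0 .
\]
Cauchy's estimates give $|\alpha_k|+|\beta_k|+\sup|\Gamma_k|\leq C_0\sup|\Gamma_{k-1}|$, where $C_0\geq1$ depends only on $\rho$ and $U$. So $|\alpha_k|+|\beta_k|\leq CC_0^k$ and, when $C_0|z^2U(z)|<1$,
\[
\Gamma_0(z)=\sum_{k\geq1}(\alpha_k+\beta_k/z)(z^2U(z))^k .
\]

\step{Step 2: Formulas that are local in $x$.}
Let $\gamma=2C_0$. Take $n_0$ so large that Step 1 applies for $|n|>n_0$ and that $cn_0^2>\gamma$ in \eqref{diss}. The operator $\mathcal Jv(t)=-\int_t^\infty v(s)\,ds$ acts on $\hat g_2$ as $z^2U(z)$. Set $v=\mathcal Jg_2$. Step 1, with $\Gamma_0=G$ and with $\Gamma_0=U-U(0)$, gives
\[
g_1=\sum_{k\geq1}\mathcal J^{k-1}(\alpha_kv-i\beta_k\partial_xv),\qquad
-\partial_x^2v=U(0)g_2+\sum_{k\geq1}\mathcal J^{k-1}(\alpha_k'v-i\beta_k'\partial_xv).
\]

\step{Step 3: Estimates.}
For the norm $\|v\|_\gamma=\|e^{\gamma t}v\|_{L^2((0,\infty)\times\omega)}$, the operator $\mathcal J$ has norm at most $1/\gamma$. Hence
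\[
\|g_1\|_\gamma+\|\partial_x^2v\|_\gamma\leq C(\|g_2\|_\gamma+\|\partial_xv\|_\gamma).
\]
Interpolation on each interval of $\omega$ gives $\|\partial_xv\|_\gamma\leq\varepsilon\|\partial_x^2v\|_\gamma+C_\varepsilon\|v\|_\gamma$. So $\|g_1\|_\gamma\leq C\|g_2\|_\gamma$. Finally, the components of $g_2$ are parabolic functions. By Lemma~\ref{lem:par} and \eqref{diss}, the contribution of $t>T$ to $\|g_2\|_\gamma$ is at most $C\|g_2\|_{L^2(q_T)}$.
\end{proof}

\subsection{A weighted observability inequality}
The function $\tau_\mu$ is continuous and piecewise affine. If $|\mu|>\mu_*$, it is positive. If $|\mu|=\mu_*$, its zeros are the points $c_j-\mu T/2$, and it is comparable to the distance to them. Since $H^1\subset C^{1/2}$,
\begin{equation}\label{W}
f\in\cW\iff P_\mu(\infty)f\in\tau_\mu^{1/2}L^2+H^1\ \text{ for every }\mu .
\end{equation}
For $s>1/2$, $H^s$ embeds continuously in $\tau_\mu^{1/2}L^2+H^1$: subtract a smooth interpolant at the zeros of $\tau_\mu$, and use H\"older continuity. On the other hand, $H^{1/2}$ contains functions that tend to infinity at a given point, like $\log|\log|x||$. So $H^s(\T)^d\subset\cW$ if and only if $s>1/2$.

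Let $\Pi_\mu=P_\mu(\infty)^*$ and $h=g^\h(T)$. Replacing the symbols by their limits, we get for $0\leq t\leq T$
\begin{equation}\label{approx}
g^\h(t,x)=\sum_\mu e^{(T-t)Q_\mu(\infty)^*}\Pi_\mu h(x-\mu(T-t))+r(t,x),\qquad\|r(t)\|_{L^2}\leq C\|h\|_{H^{-1}} .
\end{equation}
The terms of the sum lie in the spaces $\Ima\Pi_\mu$, whose direct sum is $\C^{d_1}\times\{0\}$. So $g_2^\h=r_2$, and the $L^2(q_T)$ norm of the sum is comparable to $\sum_\mu\|\tau_\mu^{1/2}\Pi_\mu h\|_{L^2}$. Define
\[
\|g\|_X=\sum_\mu\|\tau_\mu^{1/2}\Pi_\mu h\|_{L^2}+\|h\|_{H^{-1}}+\|g^\p\|_{L^2(q_T)} .
\]
Apply Lemma~\ref{lem:corner} with $g_2^\p=g_2-r_2$, and then write $g^\h=g-g^\p$. This gives
\begin{equation}\label{weak}
c\|g\|_{L^2(q_T)}\leq\|g\|_X\leq C\big(\|g\|_{L^2(q_T)}+\|h\|_{H^{-1}}\big).
\end{equation}

Let $X$ be the completion of the finite adjoint solutions for this norm. An element of $X$ defines $h\in H^{-1}$ and, by Lemma~\ref{lem:par}, a smooth $g^\p$ on $t>0$. It is determined by them, because they determine the limits of $\tau_\mu^{1/2}\Pi_\mu h$ and of $g^\p|_{q_T}$ almost everywhere. So $X$ is a space of solutions of the adjoint system, continuous from $(0,\infty)$ to $H^{-1}$.

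Let $\cO\colon X\to L^2(q_T)^d$ be the restriction map. By duality from the embedding of $H^{3/4}$ above, and by \eqref{approx} at $t=T$, we have $\|h\|_{H^{-3/4}}\leq C\|g\|_X$. So the last term of \eqref{weak} is compact. By Peetre's lemma \cite{P}, $\cO$ has closed range and finite-dimensional kernel. By \eqref{dual}, it follows that $f_0\in\cN(T,\omega)$ if and only if the form $g\mapsto\langle f_0,g(T)\rangle$ extends continuously to $X$ and vanishes on $\ker\cO$.

This form is continuous if and only if $f_0\in\cW$. Indeed, $\langle f_0,g^\p(T)\rangle$ is always continuous, by Lemma~\ref{lem:par}. If $f_0\in\cW$, so is $\langle f_0,h\rangle$, by \eqref{W} and \eqref{approx} at $t=T$. Conversely, for a trigonometric polynomial $\psi$, test the form on $g(T)=\sum_{|n|>n_0}P_\mu(n)^*\hat\psi(n)e^{inx}$. This differs from $\Pi_\mu\psi$ by $O(\|\psi\|_{H^{-1}})$ in $L^2$. Continuity thus gives
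\[
|\langle P_\mu(\infty)f_0,\psi\rangle|\leq C(\|\tau_\mu^{1/2}\psi\|_{L^2}+\|\psi\|_{H^{-1}}),
\]
and the Hahn--Banach theorem gives \eqref{W}.

The map $g\mapsto g(T)$ is injective, so smooth functions $f_0$ separate the elements of $\ker\cO$. Hence $\cN(T,\omega)$ has codimension $\dim\ker\cO$ in $\cW$, and contains $C^\infty(\T)^d$ only if $\ker\cO=\{0\}$. Theorem~\ref{th:3} is now a consequence of the next proposition.

\subsection{Invisible solutions}
\begin{prop}
The map $g\mapsto g(T/2)$ is a bijection from $\ker\cO$ onto $\{\sum_jw_j\delta_{c_j};\ w_j\in V\}$.
\end{prop}
\begin{proof}
\step{Step 1: We show that $w\in V$ if and only if the symbols $P^\p(n)^*w$ and $P_\mu(n)^*w$, $|\mu|>\mu_*$, vanish.}
Let $S=(L(n)^*)^2+\mu_*^2n^2$. On $\Ima P_\mu^*$ with $|\mu|=\mu_*$, we have $S=O(n)$, which gives one implication. On the range of any of the other projections $P^*$, we have $S^{-1}=O(n^{-2})$. So $w\in V$ implies $P^*w=S^{-k}P^*S^kw=O(n^{-k})$ for all $k$, and the symbol $P^*w$ is zero.

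In particular, if $d_1=d_2=1$, then $V\neq\{0\}$ if and only if $e_1$ is an eigenvector of $L(n)^*$ for all large $n$, that is, $A_{12}=K_{12}=0$.

\step{Step 2: Support of $g(T/2)$ for $g\in\ker\cO$.}
Each component of $g$ is annihilated by $\det(\partial_t-B^*\partial_x^2-A^*\partial_x+K^*)$. The principal part of this operator is a nonzero multiple of $\partial_x^{2d_2}\prod_\mu(\partial_t-\mu\partial_x)^{d_\mu}$. Its characteristic lines are $t=\mathrm{const}$ and $x+\mu t=\mathrm{const}$. We use Holmgren's theorem in the form \cite[Theorem~8.6.8]{Ho}: if $X_1\subset X_2$ are convex open sets and every characteristic line meeting $X_2$ meets $X_1$, then a distribution solution on $X_2$ that vanishes on $X_1$ vanishes on $X_2$.

Lift $g$ to $x\in\R$, and let $a$ be the left end of a gap. Take $X_1=(0,T)\times(a-\varepsilon,a)\subset q_T$. Let $X_2$ be the interior of the convex hull of $X_1$ and $(T/2,a+\ell(\omega)/2)$. The hypothesis holds because $|\mu|\geq\mu_*=\ell(\omega)/T$. The same applies at right ends. So $g(T/2)$ is supported in $\{c_1,\dots,c_J\}$. Since it lies in $H^{-1}$, it equals $\sum_jw_j\delta_{c_j}$ for some $w_j\in\C^d$.

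\step{Step 3: We show that $w_j\in V$.}
For a symbol $\sigma$, the distribution $\sum_{|n|>n_0}\sigma(n)e^{in(x-x_0)}$ is smooth away from its center $x_0$, by summation by parts. It is smooth at $x_0$ only if $\sigma=0$. The smooth function $g^\p(T/2)$ is a sum of such distributions, centered at the $c_j$. Hence $P^\p(n)^*w_j=0$.

For $0<s<T/2$, up to a smooth function, $g(T/2+s)$ is a sum of such distributions with symbols $\frac1{2\pi}e^{-sQ_\mu^*}P_\mu^*w_j$ and centers $c_j-\mu s$. If $|\mu|>\mu_*$, then $c_j-\mu s\in\omega$ for a nonempty open set of such $s$. This center differs from all the others except for finitely many $s$. Since $g$ vanishes on $q_T$, we get $P_\mu(n)^*w_j=0$. Step 1 gives $w_j\in V$.

\step{Step 4: The converse.}
Let $w\in V$. Define $g$, for all real $t$, by solving the adjoint system mode by mode from $g(T/2)=w\delta_{c_j}$. By Step 1, $g^\p=0$. The entire function $\xi\mapsto\exp(-s(\xi^2B^*-i\xi A^*+K^*))w$ involves, for large complex $\xi$, only the branches $|\mu|=\mu_*$. So it is bounded by $C_se^{\mu_*|s||\Im\xi|}$. By the Paley--Wiener--Schwartz theorem and periodization, $g(T/2+s)$ is supported in $\{|x-c_j|\leq\mu_*|s|\}$. Thus $g=0$ on $q_T$.

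It remains to check that $g\in X$. We have
\[
h=g(T)=\sum_{|\mu|=\mu_*}a_\mu\delta_{c_j-\mu T/2}+h',\qquad a_\mu\in\Ima\Pi_\mu,\quad h'\in L^2 .
\]
Let $\psi_\varepsilon(x)=1_{(\varepsilon^2,\varepsilon)}(x)/(x|\log\varepsilon|)$. This is an approximate identity, and $\int|x|\psi_\varepsilon^2=1/|\log\varepsilon|\to0$. The solutions with final value $\psi_\varepsilon*h\in L^2$ have no parabolic part and belong to $X$. As $\varepsilon\to0$, we have $\psi_\varepsilon*h\to h$ in $H^{-1}$ and $\tau_\mu^{1/2}\Pi_\mu(\psi_\varepsilon*h)\to\tau_\mu^{1/2}\Pi_\mu h'$ in $L^2$. So they converge in $X$, and the limit is $g$.
\end{proof}

\section{Higher dimension}\label{sec:dim}
We prove Theorem~\ref{th:4} by adapting Section~\ref{sec:large}. Only Lemma~\ref{lem:hyp} and the uniqueness step need new arguments.

\step{Step 1: Decomposition.}
Let $\theta=n/|n|$. Apply the perturbation theory of \cite[\S2.1]{BKL} to the matrices $\diag(0,D(\theta))+zA(\theta)-z^2K$. The projections are contour integrals, and the $\mu_j(\theta)$ are smooth and uniformly separated. So $P^\p$, $P_j$ and $Q_j=(L(n)-i\mu_j(n))P_j$ are power series in $1/|n|$, uniformly and smoothly in $\theta$. This gives well-posedness and \eqref{dual}.

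Define scalar solutions as before, with $|n|^2$ for $n^2$ and $e^{i(n\cdot x+\mu_j(n)t)}$ for $e^{in(x+\mu t)}$. The $C_n$ accumulate on a compact family of matrices with spectra in $\{\Re\lambda<0\}$, so \eqref{diss} holds. A nonempty open set contains a product of intervals, so \eqref{spec} holds by applying it in each variable. Lemma~\ref{lem:par} follows with the same proof.

\step{Step 2: The hyperbolic estimate.}
Let $\omega_\varepsilon=\{x;\ \dist(x,\T^\nu\setminus\omega)>\varepsilon\}$. By compactness of the set of rays, there are $\varepsilon_0>0$ and $\eta\in C_c^\infty((0,T)\times\omega_{\varepsilon_0};[0,1])$ such that every curve $(t,x-t\nabla\mu_j(\theta))$ meets $\{\eta>0\}$. Up to a compact operator, $y^\h=\sum_j\mathcal T_jY_j$, where
\[
\mathcal T_jY=\sum_{|n|>n_0}e^{i(n\cdot x+\mu_j(n)t)}\varphi_j(t,n/|n|)Y_n
\]
and $\varphi_j$ is the limiting row of fundamental solutions. Up to a constant factor, the entry $(n+k,n)$ of $\mathcal T_l^*\eta\mathcal T_j$ is
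\[
\int\hat\eta(t,k)e^{it(\mu_j(n)-\mu_l(n+k))}\varphi_l\big(t,\tfrac{n+k}{|n+k|}\big)^*\varphi_j\big(t,\tfrac n{|n|}\big)\,dt .
\]
It decays rapidly in $k$, uniformly in $n$. A matrix with this property is compact if its entries tend to $0$ as $|n|\to\infty$ for each $k$. For $l\neq j$ they do, by integration by parts in $t$. For $l=j$, the entry is $\hat a_j(k,n/|n|)+o(1)$, where
\[
a_j(x,\theta)=\int\eta(t,x-t\nabla\mu_j(\theta))\varphi_j(t,\theta)^*\varphi_j(t,\theta)\,dt .
\]
So $\mathcal T_j^*\eta\mathcal T_j$ is, up to a compact operator, the pseudodifferential operator with symbol $a_j$. The components of $\varphi_j$ are linearly independent and analytic in $t$, so $a_j$ is positive definite. By G\aa rding's inequality, the conclusion of Lemma~\ref{lem:hyp} holds on $(a,T)\times\omega_{\varepsilon_0}$ for some $a>0$.

\step{Step 3: Uniqueness and conclusion.}
Step 1 of Section~\ref{sec:cu} now applies to $q_T$ and to $(0,T)\times\omega_\varepsilon$ for $\varepsilon\leq\varepsilon_0$. The space $\cI^\varepsilon$ of scalar solutions vanishing on the latter set is thus finite-dimensional. It increases with $\varepsilon$, so it is constant for $\varepsilon$ in some interval $(0,\varepsilon_1]$. Small translations in $x$ map $\cI^{\varepsilon_1/2}$ into $\cI^{\varepsilon_1}$, so this space is invariant under all translations in $x$. It is therefore spanned by functions $y_n(t)e^{in\cdot x}$, and these must be zero.

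Proposition~\ref{prop:core} follows, and with it
\[
\|M^*g\|_{L^2((\delta,T)\times\T^\nu)}\leq C\|M^*g\|_{L^2(q_T)} .
\]
By \eqref{dual}, $\cN(T-\delta,\T^\nu)\subset\cN(T,\omega)$. If $M=I_d$, then $\cN(T-\delta,\T^\nu)=L^2$: multiply the free solution by a cutoff in time.

\step{Step 4: The obstruction.}
Null-controllability implies $\|g(T)\|_{L^2}\leq C\|g\|_{L^2(q_T)}$, by \eqref{dual} and the Banach--Steinhaus theorem. Fix $j$ and $\theta$. Take $n_k\in\Z^\nu$ with $|n_k|\to\infty$ and $n_k/|n_k|\to\theta$, and take $w\neq0$ in the range of $\lim P_j(n_k)^*$. For a trigonometric polynomial $\psi$, let $\hat g(0,n)=\hat\psi(n-n_k)P_j(n)^*w$. Then $|g(t,x)|$ converges uniformly to $|\psi(x+t\nabla\mu_j(\theta))||\varphi(t)|$, where $\varphi$ does not vanish. Hence
\[
\|\psi\|_{L^2}^2\leq C\iint_{q_T}|\psi(x+t\nabla\mu_j(\theta))|^2\,dx\,dt
\]
for all $\psi\in L^2$. If a ray with velocity $\nabla\mu_j(\theta)$ avoids $\overline\omega$ during $[0,T]$, this fails for $\psi$ supported near its endpoint.\qed

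\appendix
\section{The exponent $d(d-1)$ is attained}\label{app}
We prove Theorem~\ref{th:2}(iv), with $d_1=m=1$. The construction is inspired by the correspondence between polynomial matrices and line bundles on their spectral curve \cite{Be}, but does not use it. Let $N=d(d-1)$. Give weight $2$ to $\lambda$ and weight $1$ to $z$. Let $\mathcal P_k$ be the space of real polynomials in $(\lambda,z)$ of weight at most $k$ and of degree less than $d$ in $\lambda$. Then $\dim\mathcal P_{2d-3}=N$.

\step{Step 1: A curve.}
Let $p$ be a monic polynomial of degree $d$ with simple real roots. For small $z$, let $\lambda(z)$ be the branch of $p(\lambda)=z$ issued from the smallest root. The functions $\lambda(z)^az^b$, $a<d$, are linearly independent, because the polynomials $\lambda^ap(\lambda)^b$ have distinct degrees. They are analytic, so the Wronskian of those that come from $\mathcal P_{2d-3}$ is nonzero at some small real $z_0$. Translations in $\lambda$ and $z$ preserve each $\mathcal P_k$. Changing $p$ accordingly, we may assume that $z_0=0$ and $\lambda(0)=0$. The other roots of $p$ are then positive.

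Call a polynomial $w$ \emph{flat} if $w(\lambda(z),z)=O(z^N)$. By the Wronskian condition, $\mathcal P_{2d-3}$ contains no flat element except $0$. For the same reason, for each $0\leq a<d$ there is a unique flat $w_a\in\lambda^az^{2(d-1-a)}+\mathcal P_{2d-3}$.

Write $w=(w_a)_a=W(z)\Lambda(\lambda)$, where $\Lambda(\lambda)$ is the column $(1,\lambda,\dots,\lambda^{d-1})$. The degrees and leading coefficients of the columns of $W$ show that $\det W$ is monic of degree $N$, and that $We_d=e_d$. Multiplying $W(z)\Lambda(\lambda(z))=O(z^N)$ by the adjugate of $W$ gives $\det W=O(z^N)$. So $\det W=z^N$.

\step{Step 2: The system.}
Modulo $p(\lambda)-z$, the product $\lambda w_a$ is a flat element of $\mathcal P_{2d}$. Subtract combinations of the $z^2w_b$, then of the $zw_b$, then of the $w_b$, to remove its terms of weight $2d$, $2d-1$ and $2d-2$. What remains is flat and lies in $\mathcal P_{2d-3}$, so it is zero. Thus $\lambda w\equiv F(z)w$, for a real polynomial matrix $F$ of degree at most $2$. Equivalently, $FW=WC$, where $C(z)$ is the companion matrix defined by $\lambda\Lambda\equiv C(z)\Lambda$.

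In particular $\det(\lambda-F(z))=p(\lambda)-z$. Let $M=e_d$ and $F(z)=B+zA-z^2K$, so that $L(n)=n^2F(i/n)$. The eigenvalues of $B$ are the roots of $p$. After a real change of basis, $B=\diag(0,D)$ and \eqref{H} holds with $d_1=1$.

\step{Step 3: Conclusion.}
We have $[F|M]=W[C|e_d]$ and $\det[C|e_d]=\pm1$. So the polynomial $\det[L(n)|M]$ equals $\pm n^N(i/n)^N$, a nonzero constant, and \eqref{Kal} holds.

Let $\Pi(z)$ be the spectral projection of $C(z)$ for the simple eigenvalue $\lambda(z)$. It is bounded near $0$, and its range is spanned by $\Lambda(\lambda(z))$. With $z=i/n$, flatness gives $P_\mu(n)M=W(z)\Pi(z)e_d=O(n^{-N})$. So $\cK_\mu=O(n^{-N})$, while $\cK_\mu\neq0$ by \eqref{Kal}. Hence $s_0\geq N$, and Proposition~\ref{prop:D} gives $s_0=N$.\qed

\begin{thebibliography}{99}
\bibitem{BLR} C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.
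\bibitem{BKL} K. Beauchard, A. Koenig, K. Le Balc'h, Null-controllability of linear parabolic-transport systems, \emph{J. \'Ec. polytech. Math.} 7 (2020), 743--802. Section numbers refer to arXiv:1907.09276.
\bibitem{Be} A. Beauville, Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables, \emph{Acta Math.} 164 (1990), 211--235.
\bibitem{CRZ} F. W. Chaves-Silva, L. Rosier, E. Zuazua, Null controllability of a system of viscoelasticity with a moving control, \emph{J. Math. Pures Appl.} 101 (2014), 198--222.
\bibitem{CL} X. Chen, K. Le Balc'h, Observability from measurable sets for strongly coupled parabolic systems, arXiv:2610.31876.
\bibitem{CMRR} S. Chowdhury, D. Mitra, M. Ramaswamy, M. Renardy, Null controllability of the linearized compressible Navier Stokes system in one dimension, \emph{J. Differential Equations} 257 (2014), 3813--3849.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
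\bibitem{KL} A. Koenig, P. Lissy, Null-controllability of underactuated linear parabolic-transport systems with constant coefficients, \emph{Ann. Inst. Fourier}, online 2026; arXiv:2301.00471.
\bibitem{LR} G. Lebeau, L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.
\bibitem{LZ} G. Lebeau, E. Zuazua, Null-controllability of a system of linear thermoelasticity, \emph{Arch. Rational Mech. Anal.} 141 (1998), 297--329.
\bibitem{LiZ} P. Lissy, E. Zuazua, Internal observability for coupled systems of linear partial differential equations, \emph{SIAM J. Control Optim.} 57 (2019), 832--853.
\bibitem{Mi} L. Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 1465--1485.
\bibitem{N} F. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{St. Petersburg Math. J.} 5 (1994), 663--717.
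\bibitem{NWX} J. Niu, M. Wang, S. Xiang, Symmetry conditions for spacetime observability of wave equations on the torus, arXiv:2512.09873.
\bibitem{O} G. Olive, Compactness--uniqueness method for null controllability, arXiv:2611.14790.
\bibitem{P} J. Peetre, Another approach to elliptic boundary problems, \emph{Comm. Pure Appl. Math.} 14 (1961), 711--731.
\bibitem{S} Y. Simpore, An abstract observability criterion via translation hulls, with applications to transport systems, arXiv:2611.20120.
\end{thebibliography}
\end{document}
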